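\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathsf{P}}
\DeclareMathOperator{\Tr}{Tr}

\title{Optimal Mazur bounds and relaxation in\\ Temperley-Lieb and $p$-flip chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the optimal Mazur bound for a single spin in the Temperley-Lieb chain, the standard example of Hilbert space fragmentation in an entangled basis. With $m$ states per site, the normalized boundary bound tends to $(m^2-4)/(m^2-1)$. The bulk bound decays as $1/\sqrt L$, with an amplitude given by a theta function. Both results strictly improve on the pair-flip bounds, and the second rules out the nonzero bulk plateau suggested by numerics. We also find the boundary and bulk bounds in closed form for every fragmented $p$-flip model. Finally, we extend the bounds to finite times. For noisy $p$-flip dynamics we prove that the autocorrelation function at distance $x$ from the nearer end equals $t^{-1/4}+x^{-1/2}$ up to constant factors, uniformly in system size.
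\end{abstract}

\tableofcontents

\section{Introduction}

A conserved operator that overlaps with a local observable prevents the observable from relaxing completely. Mazur's inequality~\cite{Mazur,Suzuki} makes this statement quantitative. It is especially useful in systems with Hilbert space fragmentation~\cite{Sala,KHN}, which have exponentially many conserved operators. In the $t$-$J_z$ chain, for example, a conserved spin pattern gives a nonzero bound at the boundary and a bound of order $1/\sqrt L$ in the bulk of a chain of length $L$~\cite{SLIOM,MM}.

Hart~\cite{Hart} established the same behavior in the pair-flip model~\cite{Caha} by counting walks on a Bethe lattice. That work also introduced the $p$-flip models, and found the boundary bound for $p=2,3$ and the bulk bound for $p=2$. It left open whether the counting could be refined for the Temperley-Lieb (TL) chain. This special case of the pair-flip model conserves a much larger, noncommutative algebra~\cite{RS}. Its sectors have been studied in detail~\cite{MM,Han,Zhou}, and the Mazur bound for its boundary energy is known~\cite{MM}. For spins, to our knowledge, the pair-flip values have remained the best analytical bounds. Li, Sala and Pollmann~\cite{Li} evaluated the TL spin bound numerically, and their finite-size scaling suggested that it stays nonzero both at the boundary and in the bulk.

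A second limitation is that a bound of order $1/\sqrt L$ says nothing about an infinite chain. For stochastic pair-flip and trimer dynamics, a $t^{-1/4}$ decay in typical sectors was predicted in the 1990s from an analogy with hard-core random walkers, supported by simulations~\cite{Barma,Menon}. The same picture has been developed for random circuits with a conserved pattern~\cite{Feldmeier}. We know of no proof for $p$-flip dynamics. Lieb-Robinson estimates can be combined with Mazur bounds to treat infinite chains~\cite{IP,GV}, but they control a window only for times linear in its size, which is too short to give this exponent.

We address both limitations. For the TL chain, we express the conserved part of a spin through a random walk that carries a signed marker, and solve the resulting $q$-difference equations. A parallel calculation treats all $p$-flip models. We then prove a finite-time version of Mazur's inequality, together with a matching upper bound for noisy $p$-flip dynamics.

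Sections~\ref{sec:models} and~\ref{sec:mazur} define the models and the bounds. The results are stated in Sec.~\ref{sec:summary} and derived in Secs.~\ref{sec:walks}--\ref{sec:time}. Section~\ref{sec:conclusion} lists what remains open, and Appendix~\ref{app} controls the errors in the bulk limit.

\section{Models}
\label{sec:models}

We consider an open chain with sites $1,\dots,L$, each carrying one of $m$ colors $\alpha$. A model is specified by a set of Hermitian local \emph{generators}. Its \emph{commutant} is the algebra of operators that commute with every generator~\cite{MM}.

\subsection{$p$-flip dynamics}

The generators are the one-site projectors $|\alpha\rangle\langle\alpha|$ and the Hermitian and anti-Hermitian parts of $|\alpha\cdots\alpha\rangle\langle\alpha'\cdots\alpha'|$ on $p$ adjacent sites, the latter multiplied by $\mathrm i$. We allow all integers $p,m\ge2$ except $p=m=2$, which is not fragmented.

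Read a configuration as a word, and delete $p$ equal adjacent letters for as long as this is possible. The result $g_1\cdots g_\ell$ is the \emph{label}, and its letters are \emph{dots}. Two configurations are dynamically connected exactly when their labels agree~\cite{Hart}. The commutant is spanned by the projectors onto these sectors.

\subsection{Temperley-Lieb dynamics}

Let $\cup_r$ insert the dimer $\sum_\alpha|\alpha\alpha\rangle$ into a state, at positions $r,r+1$. The generators are $e_r=\cup_r\cup_r^\dagger$. We take $m\ge3$, and set $p=2$ in formulas that cover both models. Write
\begin{equation}
m=q+q^{-1}\quad(0<q<1),\qquad Q=q^2,\qquad [r]=\frac{q^{-r}-q^r}{q^{-1}-q},\qquad \lambda_r=[r][r+1].
\end{equation}

We use the following standard facts~\cite{Wenzl,RS}. Let $V_N$ be the space of $N$-site states annihilated by all $e_r$, and let $\Pi_N$ be the Jones-Wenzl projector onto it. Then $\dim V_N=[N+1]$ and $V_N\otimes\mathbb C^m=V_{N+1}\oplus Z_NV_{N-1}$, where the isometry $Z_N$ acts on $V_{N-1}$ as
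\begin{equation}
Z_N=\sqrt{\frac{[N]}{[N+1]}}\,(\Pi_N\otimes1)\cup_N=\frac1{\sqrt{\lambda_N}}\sum_{r=1}^N(-1)^{N-r}[r]\,\cup_r .
\label{eq:Z}
\end{equation}
The second form is the expansion of Ref.~\cite{FK}. To check it, note that $\cup_s^\dagger$ annihilates the sum for $s<N$, because $m[s]=[s-1]+[s+1]$, and that $\Pi_N\otimes1$ annihilates the terms with $r<N$.

Adding one site at a time splits the Hilbert space into orthogonal copies of the spaces $V_\ell$. There is one copy for each nonnegative walk $0=\ell_0,\ell_1,\dots,\ell_L=\ell$ with steps $\pm1$. We again call $\ell$ the number of dots. The commutant consists of the operators that preserve each copy and act identically on all copies with the same $\ell$.

\section{Mazur bounds}
\label{sec:mazur}

\subsection{Bound from all conserved quantities}

Let $(X|Y)=m^{-L}\Tr X^\dagger Y$ and $\|X\|^2=(X|X)$. Our observable is a real diagonal one-site operator $O=\sum_\alpha O(\alpha)|\alpha\rangle\langle\alpha|$ with $\Tr O=0$ and $\|O\|=1$. For $S^z$, all correlation functions below should be multiplied by $(m^2-1)/12$. The observed site $i$ has $n_1=i-1$ sites on its left and $n_2=L-i$ on its right, and $x=1+\min(n_1,n_2)$.

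If $\PP$ is the orthogonal projection onto the commutant, the Mazur bound from all conserved quantities is
\begin{equation}
M(n_1,n_2)=\|\PP O_i\|^2 .
\end{equation}
Keeping only the generators inside a subinterval enlarges the commutant. The projection of $O_i$ is then supported in that subinterval, and its squared norm is the Mazur bound of the shorter chain. Hence $M$ is nonincreasing in each argument.

\subsection{Hamiltonian and noisy evolution}

Let $h_k$ be real multiples of generators. Assume that, for any interval, the terms straddling its ends have total operator norm at most $J$. \emph{Hamiltonian} evolution is generated by $\mathcal L=[\sum_kh_k,\,\cdot\,]$. In \emph{noisy} evolution each $h_k$ is multiplied by an independent white noise, and averaged operators evolve with $e^{-t\mathcal D}$, where $\mathcal D=\frac12\sum_k[h_k,[h_k,\,\cdot\,]]$~\cite{MM2}. The autocorrelation function $A(t)=(O_i(t)|O_i)$ has the time average
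\begin{equation}
\bar A(T)=\frac1T\int_0^\infty e^{-t/T}A(t)\,dt=
\begin{cases}(O_i|(1+T^2\mathcal L^2)^{-1}|O_i)&\text{(Hamiltonian)},\\ (O_i|(1+T\mathcal D)^{-1}|O_i)&\text{(noisy)}.\end{cases}
\label{eq:average}
\end{equation}
In both cases $\bar A\ge M$. If noise acts on every generator, the kernel of $\mathcal D$ is the commutant and $A(t)\to M$. In this sense $M$ is optimal.

By the \emph{noisy $p$-flip chain} we mean the model with one term $\sqrt w\,(|\alpha\cdots\alpha\rangle\langle\alpha'\cdots\alpha'|+\text{h.c.})$ for each position and each pair of distinct colors. The rates $w$ may depend on both, within fixed limits $0<w_-\le w\le w_+$. On diagonal operators, $-\mathcal D$ generates the classical Markov chain that performs each flip at rate $w$.

\section{Exact results}

\subsection{Summary of exact results}
\label{sec:summary}

The number of dots at infinite temperature is asymptotically Gaussian, with mean $vL$ and variance $\Sigma^2L$. For the TL chain,
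\begin{equation}
v=\frac{1-Q}{1+Q}=\frac{\sqrt{m^2-4}}m,\qquad \Sigma=\frac2m .
\end{equation}
For the $p$-flip model, let $F\in(0,1)$ solve $(m-1)(F+\dots+F^{p-1})=1$. Then
\begin{equation}
v=1-p\beta,\qquad \Sigma^2=p^2\beta(1-\beta),\qquad\text{where}\quad\beta=\frac{m-1}mF^{p-1}.
\end{equation}

\subsubsection{Boundary spins}

As $L\to\infty$, the bound for the first spin tends to
\begin{equation}
M_{\rm TL}(0,\infty)=\frac{m^2-4}{m^2-1},\qquad M_{p,m}(0,\infty)=(1-F^{p-1})^2 .
\label{eq:edge}
\end{equation}
The second formula agrees with Ref.~\cite{Hart} for $p=2,3$. The first exceeds the pair-flip value $(m-2)^2/(m-1)^2$ for every $m\ge3$.

\subsubsection{Bulk spins}

As $x\to\infty$, uniformly in the ratio $n_1/n_2$,
\begin{equation}
M(n_1,n_2)=[B+o(1)]\sqrt{\frac1{n_1}+\frac1{n_2}} .
\label{eq:bulk}
\end{equation}
This gives $2B/\sqrt L$ at the center of the chain and $B/\sqrt x$ in a semi-infinite chain. For the TL chain,
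\begin{equation}
B_{\rm TL}=\frac{\sqrt{m^2-4}}{4\sqrt\pi}\left(1+\frac{\vartheta^8}{v^4}\right),\qquad
\vartheta=\prod_{j\ge1}\frac{1-Q^j}{1+Q^j}=\sum_{j\in\mathbb Z}(-1)^jQ^{j^2}.
\label{eq:BTL}
\end{equation}
Since \eqref{eq:bulk} is an equality, the bulk plateau studied in Ref.~\cite{Li} vanishes as $L\to\infty$. For the $p$-flip model, with $\mu_j=(m-1)\sum_{k=1}^{p-1}k^jF^k$,
\begin{equation}
B_{p,m}=\frac{v}{2\sqrt\pi\,\Sigma}\left[p-1+v\left(\frac{1-F^p}{1+(p-1)F^p}\right)^2\left(\frac{\mu_2}{\mu_1}-\frac{2\mu_1}m\right)\right].
\label{eq:Bp}
\end{equation}
At $p=2$ this becomes
\[
B_{2,m}=\frac{m-2}{4\sqrt{\pi(m-1)}}\left[1+\frac{(m-2)^4}{(m^2-2m+2)^2}\right],
\]
which is the bulk result of Ref.~\cite{Hart}. The last bracket is less than $2$, so $B_{\rm TL}/B_{2,m}>\frac12\sqrt{m+2}>1$. The improvement therefore grows without limit with $m$. In the smallest cases the formulas give the following values.
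\begin{center}
\begin{tabular}{lcc}
Model & Boundary & Center\\ \hline
Pair-flip, $m=3$ \cite{Hart} & $1/4$ & $0.207/\sqrt L$\\
Temperley-Lieb, $m=3$ & $5/8$ & $0.761/\sqrt L$\\
Triple-flip, $m=2$ & $(3-\sqrt5)/2$ & $0.413/\sqrt L$
\end{tabular}
\end{center}

\subsubsection{Finite times}

Below, $c$ and $C$ denote positive constants that are independent of system size, position and time. In both families of models, for all $T\ge1$,
\begin{equation}
\bar A(T)\ge c\times\begin{cases}T^{-1/2}+x^{-1/2}&\text{(Hamiltonian)},\\ T^{-1/4}+x^{-1/2}&\text{(noisy)}.\end{cases}
\label{eq:lower}
\end{equation}
For the noisy $p$-flip chain the second bound is sharp, and no time average is needed:
\begin{equation}
c\,(t^{-1/4}+x^{-1/2})\le A(t)\le C\,(t^{-1/4}+x^{-1/2})\qquad(t\ge1).
\label{eq:twosided}
\end{equation}
A spin thus relaxes as $t^{-1/4}$ until $t\sim x^2$, when it reaches the order of its Mazur bound. In an infinite chain the power law continues forever.

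\subsection{Enumerating walks}
\label{sec:walks}

In both models, $\PP O_i$ is a combination of operators $I_{\ell,a}$ that measure $O$ on the $a$th of $\ell$ dots. These are versions of the statistically localized integrals of motion of Ref.~\cite{SLIOM}. Let $\omega(\ell)$ be the fraction of the Hilbert space with $\ell$ dots, and let $\Gamma_\ell(a,b)$ be the normalized trace of $I_{\ell,a}I_{\ell,b}$ on that subspace. We will find real weights $W$ such that
\begin{equation}
\PP O_i=\bigoplus_\ell\sum_{a=1}^\ell\frac{W(\ell,a)}{\omega(\ell)}I_{\ell,a},\qquad
M=\sum_\ell\frac1{\omega(\ell)}\sum_{a,b}W(\ell,a)\Gamma_\ell(a,b)W(\ell,b).
\label{eq:form}
\end{equation}

\subsubsection{Temperley-Lieb chain}

Set $I_{\ell,a}=\Pi_\ell O_a\Pi_\ell$. To obtain $\PP O_i$, we compress $O_i$ to each copy of $V_\ell$ and average over the copies. The compression can be done one step of the walk at a time. An up step leaves the index $a$ unchanged. A down step from $N$ replaces $O_a$ by $Z_N^\dagger O_aZ_N$.

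To evaluate this operator, insert the sum in \eqref{eq:Z} twice. Between states of $V_{N-1}$, the product $\cup_s^\dagger O_a\cup_r$ behaves as follows.
\begin{itemize}
\item For $|r-s|\ge2$ it vanishes, since one of the two dimers avoids site $a$ and annihilates the bra or the ket.
\item For $s=r$ it equals $mO_a$ if $a<r$, zero if $a\in\{r,r+1\}$, and $mO_{a-2}$ if $a\ge r+2$.
\item For $s=r+1$ it equals $O_a$ if $a\le r$, $O_{a-1}$ if $a=r+1$, and $O_{a-2}$ if $a\ge r+2$. Its adjoint contributes equally.
\end{itemize}
Because $m[r]^2=\lambda_r+\lambda_{r-1}$, the sums over $r$ telescope:
\begin{align}
Z_N^\dagger O_aZ_N&=\Big(1-\frac{\lambda_a}{\lambda_N}\Big)I_{N-1,a}-\frac{2\lambda_{a-1}}{\lambda_N}I_{N-1,a-1}-\frac{\lambda_{a-2}}{\lambda_N}I_{N-1,a-2}\quad(a\le N),\label{eq:down}\\
Z_N^\dagger O_{N+1}Z_N&=-\frac{\lambda_{N-1}}{\lambda_N}I_{N-1,N-1}.\label{eq:first}
\end{align}
Terms with an index out of range have zero coefficient.

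Weighting each copy by its dimension makes $\ell_j$ a Markov chain, with steps $N\to N\pm1$ of probability $[N+1\pm1]/(m[N+1])$. We attach a \emph{marker} to this chain. It starts at position $a=\ell_{i-1}+1$ with sign $\epsilon=1$. At each down step from step $i$ onward, it selects a term of \eqref{eq:down} or \eqref{eq:first} with probability equal to the modulus of the coefficient. It moves to the index of that term, and $\epsilon$ is multiplied by the sign of the coefficient. With the remaining probability it is killed, and $\epsilon=0$. This is well defined because $\lambda_{r-1}\le Q\lambda_r$ and $2Q+Q^2<1$. Equation~\eqref{eq:form} then holds with
\begin{equation}
W(\ell,a)=\E[\,\epsilon\,;\ \ell_L=\ell,\ \text{the marker ends at }a\,].
\label{eq:WTL}
\end{equation}

The same identity determines $\Gamma$. By the first form of \eqref{eq:Z}, $Z_N^\dagger O_aZ_N$ is $[N]/[N+1]$ times the partial trace of $I_{N,a}$ over site $N$. Multiplying by $O_b$ and taking the trace gives, for $a\le N$ and $b<N$,
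\begin{equation}
\Gamma_N(a,b)=\Big(1-\frac{\lambda_a}{\lambda_N}\Big)\Gamma_{N-1}(a,b)-\frac{2\lambda_{a-1}}{\lambda_N}\Gamma_{N-1}(a-1,b)-\frac{\lambda_{a-2}}{\lambda_N}\Gamma_{N-1}(a-2,b).
\label{eq:gram}
\end{equation}
Vergnioux and Wang~\cite{VW} used a recursion of this type to estimate Gram matrices in free orthogonal quantum groups. In Sec.~\ref{sec:bulk} we solve its bulk limit exactly.

\subsubsection{$p$-flip model}

Here $I_{\ell,a}=O(g_a)$, and $\PP O_i$ is the average of $O_i$ over the sector with label $g$. We use the decomposition of open walks from Refs.~\cite{Menon,Hart}. An \emph{$\alpha$-block} is a word that has label $\alpha$ and has no proper prefix with that label. A word with label $g_1\cdots g_\ell$ factors uniquely into a $g_1$-block, \dots, a $g_\ell$-block, and a remainder with empty label.

An $\alpha$-block is either the letter $\alpha$, or a letter $\alpha'\ne\alpha$ followed by $p-1$ $\alpha'$-blocks and one $\alpha$-block. The length generating functions $f$ of blocks and $\psi$ of remainders therefore obey
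\[
f(y)=y+(m-1)yf(y)^p,\qquad \psi(y)=[1-myf(y)^{p-1}]^{-1}.
\]
At $y=1/m$ the first equation has the positive roots $F$ and $1$, and $f(1/m)$ is the smaller one.

Give a block of length $\xi$ the probability $m^{-\xi}/F$. Then $\xi$ is the total size of a branching process with $p$ offspring with probability $\beta$, and none otherwise. The mean $p\beta$ is the slope of the convex function $[1+(m-1)f^p]/m$ at its smaller fixed point, so $p\beta<1$. Hence $\xi\equiv1\pmod p$ has exponential tails, mean $1/v$ and variance $\Sigma^2/v^3$. Weight remainders in the same way. Their length $\zeta\equiv0\pmod p$ also has exponential tails, since $F<1$. The uniform measure on a sector is this product measure, conditioned on total length $L$.

Number the letters of an $\alpha$-block by $r=0,\dots,\xi-1$. Put $\chi_r=1$ if letter $r$ is $\alpha$, and $\chi_r=-1/(m-1)$ otherwise. By symmetry among the other colors, $O$ on this letter averages to $\chi_rO(\alpha)$, and the law of $(\chi_r)$ does not depend on $\alpha$. Let $\Xi_a$ be the total length of $a$ independent blocks, and let $G_\ell$ be $\psi(1/m)F^\ell$ times the number of labels of length $\ell$. Summing over the position of site $i$ within block $a$ gives \eqref{eq:form}, with
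\begin{align}
\omega(\ell)&=G_\ell\Pr(\Xi_\ell+\zeta=L),\nonumber\\
W(\ell,a)&=G_\ell\sum_{r,r'\ge0}\E[\chi_r;\,\xi=r+r'+1]\,\Pr(\Xi_{a-1}=n_1-r)\Pr(\Xi_{\ell-a}+\zeta=n_2-r').
\label{eq:Wp}
\end{align}

\subsection{At the boundary}

\paragraph{Temperley-Lieb chain.}
By reflection symmetry we may take $i=L$. The marker then ends at $a=\ell$, with weight $1$ if the last step is up and $-[\ell]/[\ell+2]$ if it is down. There are $D_L(\ell)=\frac{\ell+1}{L+1}\binom{L+1}{(L-\ell)/2}$ walks ending at $\ell$, of which $D_{L-1}(\ell+1)$ end with a down step. Equation~\eqref{eq:gram} gives
\[
\Gamma_\ell(\ell,\ell)=\Gamma_\ell(1,1)=\prod_{N=2}^\ell\frac{[N-1][N+2]}{[N][N+1]}=\frac{[\ell+2]}{[3][\ell]} .
\]
With $\omega(\ell)=m^{-L}[\ell+1]D_L(\ell)$, the bound at finite size is
\begin{equation}
M(0,L-1)=\sum_{\ell\ge1}\omega(\ell)\frac{[\ell+2]}{[3][\ell]}\left\{1-\frac{(\ell+2)(L-\ell)}{2L(\ell+1)}\left(1+\frac{[\ell]}{[\ell+2]}\right)\right\}^2 .
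\end{equation}
As $L\to\infty$, $\ell/L\to v$ in probability (Appendix~\ref{app}), and the expression in braces tends to $1-Q$. The limit is $(1-Q)^2/(Q[3])=(m^2-4)/(m^2-1)$.

\paragraph{$p$-flip model.}
For $i=1$, only $a=1$ and $r=0$ contribute to \eqref{eq:Wp}, and $\Gamma_\ell(1,1)=1$. The ratio $W(\ell,1)/\omega(\ell)$ is the mean of $\chi_0$ in the first block, conditioned on the total length. By the local limit estimate \eqref{eq:llt}, the conditioning has no effect in the limit when $|\ell-vL|\le L^{0.6}$. Other values of $\ell$ have vanishing weight. Since $\E\chi_0=1-\beta-\beta/(m-1)=1-F^{p-1}$, this completes the proof of \eqref{eq:edge}.

\subsection{In the bulk}
\label{sec:bulk}

\subsubsection{Form of the amplitude}

We show below that, in both models and for some $\rho<1$,
\begin{equation}
|\Gamma_\ell(a,b)|\le C\rho^{|a-b|},\qquad \Gamma_\ell(a,a+d)\to\gamma(d)\quad\text{as }a,\ \ell-a\to\infty .
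\label{eq:decay}
\end{equation}
The dots then have a structure factor $S(z)=\sum_d\gamma(d)z^d$. The weights $W$ form a wide Gaussian in $a$, with a modulation of period $p$. Appendix~\ref{app} proves this and shows that \eqref{eq:decay} implies \eqref{eq:bulk}, with
\begin{equation}
B=\frac1{2\sqrt\pi\,\Sigma}\sum_{z^p=1}|\kappa(z)|^2S(z),\qquad
\kappa(z)=\begin{cases}\E[\epsilon z^\delta]&\text{(TL)},\\ v\,\E\sum_{r<\xi}\chi_rz^{-r}&\text{($p$-flip)}.\end{cases}
\label{eq:amplitude}
\end{equation}
In the first case, $\epsilon$ and $\delta$ are the final sign and total displacement of the marker in the \emph{limiting process}. This process runs forever, steps up with probability $1/(1+Q)$, and uses $Q^{N-a}$ in place of $\lambda_a/\lambda_N$.

Conservation laws fix $S$ at the roots $z\ne1$. The charge $\sum_jz^jO_j$ is unaffected by inserting $p$ equal letters or a dimer. It therefore acts as $\sum_az^aI_{\ell,a}$ on states with $\ell$ dots. Its squared norm is $L$, so \eqref{eq:decay} gives
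\[
L=\sum_\ell\omega(\ell)\sum_{a,b}z^{b-a}\Gamma_\ell(a,b)=[vS(z)+o(1)]L.
\]
Thus
\begin{equation}
S(z)=1/v\qquad(z^p=1,\ z\ne1).
\label{eq:sumrule}
\end{equation}

\subsubsection{Temperley-Lieb chain}

\paragraph{Structure factor.}
Take $\rho=(1+\sqrt2)Q$, so that $2Q/\rho+Q^2/\rho^2=1$. For $m\ge3$ we have $q\le(3-\sqrt5)/2<\sqrt2-1$, and hence $\rho<q$. We claim that $|\Gamma_N(a,b)|\le C\rho^{a-b}$ with $C=\max_\alpha O(\alpha)^2$. This is trivial for $a\le b$. For $a>b$ it follows from \eqref{eq:gram} by induction on $N$, using $\lambda_{r-1}\le Q\lambda_r$. As $\Gamma_N$ is symmetric, the first part of \eqref{eq:decay} follows.

By \eqref{eq:gram}, removing the last site changes $\Gamma_N(a,b)$ by $O(Q^{N-a})$. By reflection, removing the first site changes it by $O(Q^a)$. These errors are summable, so the limit $\gamma$ exists.

For $a,b<N$, the symmetry of $\Gamma_N$ and $\Gamma_{N-1}$ in \eqref{eq:gram} shows that
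\[
\lambda_a\Gamma_{N-1}(a,b)+2\lambda_{a-1}\Gamma_{N-1}(a-1,b)+\lambda_{a-2}\Gamma_{N-1}(a-2,b)
\]
is symmetric in $a$ and $b$. Divide this identity by $\lambda_a$ and take the bulk limit at fixed $d=a-b$:
\[
\gamma(d)+2Q\gamma(d-1)+Q^2\gamma(d-2)=Q^d\left[\gamma(d)+2Q\gamma(d+1)+Q^2\gamma(d+2)\right].
\]
The function $S$ is analytic for $\rho<|z|<1/\rho$. This annulus contains both circles $|z|=q^{\pm1}$, so for $|z|=1/q$ we may multiply by $z^d$ and sum:
\begin{equation}
(1+Qz)^2S(z)=(1+z^{-1})^2S(Qz).
\end{equation}
It follows that $S(z)\prod_{j\ge1}(1+Q^jz)^2(1+Q^j/z)^2$ is invariant under $z\to Qz$. All its nonconstant Laurent coefficients therefore vanish. Fixing the constant by \eqref{eq:sumrule}, we obtain
\begin{equation}
S(z)=\frac1v\prod_{j\ge1}\frac{(1-Q^j)^4}{(1+Q^jz)^2(1+Q^j/z)^2},\qquad S(1)=\frac{\vartheta^4}v .
\label{eq:STL}
\end{equation}

\paragraph{Marker.}
Fix $z=\pm1$. Let $\phi_k$ be the mean of $\epsilon z^\delta$ for a marker that starts with $k=N-a\ge0$ dots on its right. Step $i$ leaves the marker at $k=0$ with even displacement. By \eqref{eq:first}, its mean sign is then $(1-Q^2)/(1+Q)$, so $\kappa(z)=(1-Q)\phi_0$. Conditioning on the next step in \eqref{eq:down} gives
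\[
(1+Q)\phi_k=\phi_{k+1}+Q\left[(1-Q^k)\phi_{k-1}-2zQ^{k+1}\phi_k-Q^{k+2}\phi_{k+1}\right].
\]
The walk drifts upward, and each step moves or kills the marker with probability at most $Q^k$. Hence $\phi_k\to1$ as $k\to\infty$.

In terms of $u_k=(1-Q^{k+1})(1-Q^{k+2})\phi_k$, with $u_{-1}=0$, the recursion reads
\[
(1+Q+2zQ^{k+2})u_k=(1-Q^{k+1})u_{k+1}+Q(1-Q^{k+2})u_{k-1}.
\]
The series $U(y)=\sum_ku_ky^k$ thus obeys $(1-y)(1-Qy)U(y)=(1+zQ^2y)^2U(Qy)$. Iteration gives
\[
U(y)=u_0\prod_{j\ge0}\frac{(1+zQ^{j+2}y)^2}{(1-Q^jy)(1-Q^{j+1}y)} .
\]
Since $u_k\to1$, we need $(1-y)U(y)\to1$ as $y\to1$. This fixes $u_0$, and
\begin{equation}
\kappa(z)=\frac{u_0}{1-Q^2}=v\prod_{j\ge2}\left(\frac{1-Q^j}{1+zQ^j}\right)^2 .
\end{equation}
Thus $\kappa(-1)=v$ and $\kappa(1)=\vartheta^2/v$. Inserting these values and \eqref{eq:STL} into \eqref{eq:amplitude} proves \eqref{eq:BTL}.

\subsubsection{$p$-flip model}

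Labels are the words whose runs of equal color are shorter than $p$. They are counted by a transfer matrix whose state is the current color and run length. This matrix is primitive for $(p,m)\ne(2,2)$, and its leading eigenvalue is $1/F$. Each $O(g_a)$ has mean zero by symmetry, so the Perron-Frobenius theorem gives \eqref{eq:decay}. It also shows that $G_\ell$ converges.

In the bulk of a long label, run lengths are independent with probabilities $(m-1)F^k$ for $1\le k<p$. The color of each run is uniform among those that differ from the previous color. The run containing a given dot has mean length $\mu_2/\mu_1$. The $j$th run on either side has mean length $\mu_1$ and color correlation $(1-m)^{-j}$. Summing the geometric series gives
\begin{equation}
S(1)=\frac{\mu_2}{\mu_1}-\frac{2\mu_1}m .
\label{eq:Sp}
\end{equation}
For $m=2$, first weight $\gamma(d)$ by $y^{|d|}$ with $y<1$. The series in $j$ remains geometric, and $y\to1$ gives the same result.

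For a root $z\ne1$, deleting $p$ equal adjacent letters leaves $\sum_r\chi_rz^{-r}$ unchanged. The sum therefore equals $1$ on every block, and $\kappa(z)=v$. For $z=1$, the recursive description of blocks shows that $K=\E\sum_r\chi_r$ satisfies
\[
K=1-\beta+\beta\left[K-\frac{1+(p-1)K}{m-1}\right].
\]
Since $1-\beta=1/(mF)$, the solution is $K=(1-F^p)/[1+(p-1)F^p]$. Substituting $\kappa(1)=vK$, \eqref{eq:sumrule} and \eqref{eq:Sp} into \eqref{eq:amplitude} proves \eqref{eq:Bp}.

\subsection{At finite times}
\label{sec:time}

\subsubsection{Lower bounds}

Let $\Lambda_r=[i-pr,i+pr]\cap[1,L]$, and let $\PP_r$ project onto the commutant of the generators inside $\Lambda_r$. We prove that, for every integer $R\ge1$,
\begin{equation}
\bar A(T)\ge\|\PP_RO_i\|^2\times\begin{cases}(1+32J^2T^2/R^2)^{-1}&\text{(Hamiltonian)},\\(1+8J^2T/R^2)^{-1}&\text{(noisy)}.\end{cases}
\label{eq:window}
\end{equation}
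The prefactor is the Mazur bound of the window $\Lambda_R$. By \eqref{eq:bulk} and the monotonicity of $M$, it is at least $c\min(x,R)^{-1/2}$. Choosing $R=\lceil T\rceil$ or $R=\lceil\sqrt T\rceil$ then gives \eqref{eq:lower}.

To prove \eqref{eq:window}, we average over window sizes. The differences $\Delta_r=(\PP_r-\PP_{r+1})O_i$ are orthogonal to each other and to $\PP O_i$. With $c_r=(2r-1)/R^2$, define
\[
X=\sum_{r=1}^Rc_r\PP_rO_i=\PP O_i+\sum_{r\ge1}\min(r/R,1)^2\Delta_r,\qquad \nu=(O_i|X).
\]
Orthogonality gives
\begin{equation}
\nu\ge\|\PP_RO_i\|^2,\qquad\|X\|^2\le\nu,\qquad\sum_{r=1}^Rc_r^2\|\Delta_r\|^2\le\frac{4\nu}{R^2}.
\label{eq:trial}
\end{equation}
A term $h_k$ commutes with $\PP_rO_i$ unless it straddles an end of $\Lambda_r$. In that case it lies inside $\Lambda_{r+1}$ and outside $\Lambda_{r-1}$, so $[h_k,X]=c_r[h_k,\Delta_r]$. Therefore
\[
(X|\mathcal D|X)=\tfrac12\sum_k\|[h_k,X]\|^2\le8J^2\nu/R^2 .
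\]

For Hamiltonian evolution write $\mathcal LX=\sum_rc_rY_r$, where $Y_r$ is the sum of $[h_k,\PP_rO_i]$ over the terms straddling $\Lambda_r$. Then $\|Y_r\|\le2J\|\Delta_r\|$. The operator $Y_r$ commutes with all generators inside $\Lambda_{r-1}$. It is also annihilated by $\PP_{r+1}$, being a sum of commutators with terms inside $\Lambda_{r+1}$. Thus $Y_r$ and $Y_s$ are orthogonal for $|r-s|\ge2$. Treating even and odd $r$ separately gives $\|\mathcal LX\|^2\le32J^2\nu/R^2$.

For positive definite $\mathcal B$, the Cauchy-Schwarz inequality gives $(O_i|\mathcal B^{-1}|O_i)\ge\nu^2/(X|\mathcal B|X)$. Applying it to \eqref{eq:average} and using \eqref{eq:trial} proves \eqref{eq:window}.

\subsubsection{Upper bound for the noisy $p$-flip chain}

All operators here are diagonal, so we treat them as functions of a uniformly random word. The form $\mathcal E(X)=(X|\mathcal D|X)$ is a sum of nonnegative terms, one for each flip. We bound it below by keeping only the flips that move a domain wall,
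\begin{equation}
\alpha\,\underbrace{\alpha\cdots\alpha}_p\,\alpha'\ \longleftrightarrow\ \alpha\,\underbrace{\alpha'\cdots\alpha'}_p\,\alpha'\qquad(\alpha\ne\alpha').
\label{eq:wall}
\end{equation}

\paragraph{Relaxation of the walls.}
Suppose that a word has $b$ maximal runs, of lengths $k_j+pu_j$ with $1\le k_j\le p$ and $u_j\ge0$. Call the list of run colors and residues $k_j$ its \emph{skeleton}. A move \eqref{eq:wall} preserves the skeleton and transfers one unit between neighboring $u_j$. The words of given length and skeleton are the $\binom{u+b-1}u$ arrangements of $u=\sum_ju_j$ units and $b-1$ walls. On these arrangements the moves are those of the symmetric exclusion process. With unit rates on a segment of $N$ sites, that process has gap $2-2\cos(\pi/N)\ge4/N^2$ at every nontrivial filling~\cite{CLR}.

Let $3R<x$, and let $\mathsf E_R$ be the conditional expectation given the skeleton of $[i-3R,i+3R]$ and all spins outside that interval. The gap implies
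\begin{equation}
\|X-\mathsf E_RX\|^2\le CR^2\mathcal E(X).
\label{eq:gap}
\end{equation}
A larger interval allows more moves, so $\mathsf E_{2R}\mathsf E_R=\mathsf E_{2R}$.

\paragraph{Memory in the skeleton.}
The skeleton contains more information than the label. Nevertheless,
\begin{equation}
\|\mathsf E_RO_i\|^2\le CR^{-1/2}.
\label{eq:skeleton}
\end{equation}
It suffices to prove this for large $R$. Choose $y$ uniformly in $\{R,\dots,3R\}$, independently of the spins. Cut the word in the interval into pieces $s_-,s_0,s_+$ of lengths $y$, $2R+1$ and $4R-y$. Site $i$ is then letter $3R+1-y$ of $s_0$.

Condition on the word $s_0$ and on the skeletons of $s_\pm$, but not on $y$. These data determine the skeleton of the whole word. The conditional law $\varrho$ of $y$ does not depend on $s_0$, whose letters are independent and uniform. Jensen's inequality therefore gives
\[
\|\mathsf E_RO_i\|^2\le\E\sum_{y'}\varrho(y')^2=\E\varrho(y).
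\]

Let $u_\pm$ and $b_\pm$ count the units and runs of $s_\pm$. In any family of disjoint stretches of $p+1$ sites, each stretch of a single color contributes at least one unit. Hence, for a small $\varepsilon>0$, we have $u_\pm\ge\varepsilon R$ except with exponentially small probability. Also, $y$ is at least $p\sqrt R$ from the ends of its range except with probability $O(R^{-1/2})$. When both conditions hold and $|j|\le\sqrt R$,
\[
\varrho(y+pj)\propto\binom{u_-+j+b_--1}{u_-+j}\binom{u_+-j+b_+-1}{u_+-j}.
\]
The second difference of $\log\binom{u+b-1}u$ in $u$ is at least $-1/u$. It follows that
\[
\varrho(y+pj)\,\varrho(y-pj)\ge e^{-4/\varepsilon}\varrho(y)^2,
\]
and so $\varrho(y+pj)+\varrho(y-pj)\ge c\varrho(y)$. Summing over $1\le j\le\sqrt R$ gives $\varrho(y)\le CR^{-1/2}$. On the exceptional events we use $\varrho\le1$. This proves \eqref{eq:skeleton}.

\paragraph{Summing over scales.}
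We combine the two estimates by dyadic telescoping, a device familiar from the theory of conservative particle systems~\cite{GJ}. Let $R$ be the largest power of two with $3R<x$ and $R^2\le T$. If there is none, then $x\le3$ and the bound $A\le1$ suffices. Interpreting $\mathsf E_{1/2}$ as the identity, we have
\begin{align*}
(O_i|X)&=(\mathsf E_RO_i|X)+\sum_{r=1,2,4,\dots,R}(\mathsf E_{r/2}O_i|X-\mathsf E_rX)\\
&\le CR^{-1/4}\|X\|+CR^{3/4}\mathcal E(X)^{1/2},
\end{align*}
by \eqref{eq:gap} and \eqref{eq:skeleton}. Take $X=(1+T\mathcal D)^{-1}O_i$, for which $(O_i|X)=\|X\|^2+T\mathcal E(X)=\bar A(T)$. This yields $\bar A(T)\le CR^{-1/2}$. Since $A$ is nonnegative and nonincreasing, $A(t)\le\bar A(t)/(1-e^{-1})$, and the upper bound in \eqref{eq:twosided} follows.

It remains to remove the time average from the lower bound. For $\eta>1$, monotonicity gives $\bar A(\eta t)\le A(t)+(\eta t)^{-1}\int_0^tA(s)\,ds$. Using \eqref{eq:lower} on the left and the upper bound inside the integral, we find
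\[
A(t)\ge(c\eta^{-1/4}-C\eta^{-1})(t^{-1/4}+x^{-1/2}).
\]
A large fixed $\eta$ completes the proof of \eqref{eq:twosided}.

\section{Conclusion}
\label{sec:conclusion}

We have computed the optimal spin Mazur bounds of the TL chain, answering the question raised in Ref.~\cite{Hart}. The additional conserved operators increase both the boundary plateau and the bulk amplitude, but they do not change the $1/\sqrt L$ scaling. The same framework gives both quantities for every fragmented $p$-flip model. For noisy $p$-flip dynamics, the plateau is the late-time end of a single relaxation law, which we determined up to constants at all positions, times and sizes.

Several questions remain open. We have not determined the amplitude of the $t^{-1/4}$ decay, which should involve the diffusion constant of the dots. Our upper bound in time uses classical domain walls, so it does not cover the noisy TL chain. For a fixed Hamiltonian our results are only lower bounds, since a particular Hamiltonian conserves more operators than the family to which it belongs.

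\appendix
\section{Gaussian limit of the weights}
\label{app}

Here we derive \eqref{eq:bulk} and \eqref{eq:amplitude} from \eqref{eq:decay}. Let $n=\min(n_1,n_2)\to\infty$ and $\tau=\lceil n^{0.1}\rceil$. A quantity is \emph{negligible} if it decays faster than every power of $n$. Let $\varphi_s$ be the Gaussian density with mean $vs$ and variance $\Sigma^2s$. Call $(\ell,a)$ \emph{typical} if
\[
\ell\equiv L\pmod p,\qquad|a-vn_1|\le n_1^{0.6},\qquad|\ell-a-vn_2|\le n_2^{0.6}.
\]
For typical pairs, shifting the argument or index of $\varphi_{n_1}(a)$ or $\varphi_{n_2}(\ell-a)$ by $O(\tau)$ changes it by a factor $1+o(1)$.

We use the local limit theorem in the following form~\cite{Richter}. For a sum of $s$ independent, identically distributed lattice variables with exponential tails, the probability of an allowed value is asymptotic to the lattice spacing times the Gaussian density. This holds uniformly for deviations $O(s^{0.6})$ from the mean. By Chernoff's bound, deviations beyond a fixed multiple of $s^{0.6}$ have probability $O(e^{-cs^{0.2}})$.

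Put $\tilde\kappa(j)=\sum_{z^p=1}\kappa(z)z^{-j}$. We will write $W=W'+W''$, where $\sum_a|W''(\ell,a)|\le2\omega(\ell)$ and $\sum_{\ell,a}|W''|$ is negligible. The part $W'$ is supported on typical pairs, on which, uniformly,
\begin{equation}
W'(\ell,a)=p\,[\tilde\kappa(a-i)+o(1)]\,\varphi_{n_1}(a)\varphi_{n_2}(\ell-a),\qquad\omega(\ell)=[p+o(1)]\,\varphi_{n_1+n_2}(\ell).
\label{eq:gauss}
\end{equation}

\paragraph{Temperley-Lieb chain.}
By the reflection principle, the walk goes from $N$ to $N'$ in $s$ steps with probability
\[
\frac{[N'+1]}{m^s[N+1]}\left\{\binom s{k}-\binom s{k+N+1}\right\},\qquad k=\frac{s+N'-N}2 .
\]
This is the binomial probability of $k$ up steps, each of probability $1/(1+Q)$, multiplied by
\[
\frac{1-Q^{N'+1}}{1-Q^{N+1}}\left\{1-\binom s{k+N+1}\Big/\binom sk\right\}.
\]
The factor is bounded. It tends to $1$ uniformly in $N$ when $N'-N=vs+O(s^{0.6})$, because $(s-k)/k\to Q$. In that range the transition probability is therefore $[2+o(1)]\varphi_s(N'-N)$ for the allowed parity, and Chernoff's bound applies outside it. Taking $N=0$ gives the formula for $\omega$.

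After step $i+j$, a surviving marker has at least $\ell_{i+j}-\ell_i$ dots on its right. This number grows linearly in $j$, except with exponentially small probability. So the marker is moved or killed after step $i+\tau$ with probability $O(e^{-c\tau})$. Define $W'$ by freezing the marker at step $i+\tau$ in \eqref{eq:WTL} and keeping only typical pairs. The frozen marker lies within $O(\tau)$ of $\ell_{i-1}$, so the remainder $W''$ has the required properties.

Now split the walk after steps $i-1$ and $i+\tau$. Up to factors $1+o(1)$, the first and last pieces contribute $2\varphi_{n_1}(a)$ and $2\varphi_{n_2}(\ell-a)$. Throughout the middle piece the height is at least $vn/2$, so its law agrees with that of the limiting process up to a negligible error. Summing over the starting heights $\ell_{i-1}\equiv i-1\pmod2$ gives
\[
\E[\epsilon;\ \delta\equiv a-i\ (\mathrm{mod}\ 2)]+o(1)=\tfrac12\tilde\kappa(a-i)+o(1).
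\]
This proves \eqref{eq:gauss}.

\paragraph{$p$-flip model.}
For $a\equiv s\pmod p$ and $a=vs+O(s^{0.6})$, the local limit theorem gives
\begin{equation}
\Pr(\Xi_a=s)=[pv+o(1)]\varphi_s(a),\qquad\Pr(\Xi_a+\zeta=s)=[pv+o(1)]\varphi_s(a).
\label{eq:llt}
\end{equation}
In the second estimate, shifts $\zeta\le s^{0.3}$ change the Gaussian by a factor $1+o(1)$. Larger shifts have probability $O(e^{-cs^{0.3}})$, which is much smaller than the Gaussian. Since $G_\ell$ converges and $\sum_\ell\omega(\ell)=1$, it follows that $G_\ell\to1/v$.

Define $W'$ by keeping typical pairs and $r,r'\le\tau$ in \eqref{eq:Wp}. As $|\chi_r|\le1$, we have $\sum_a|W''|\le\omega(\ell)$. The total of the discarded terms is negligible by Chernoff's bound, the exponential tail of $\xi$, and $\sum_a\Pr(\Xi_a=s)\le1$. In the remaining terms, both congruence conditions in \eqref{eq:llt} reduce to $r\equiv i-a\pmod p$. Substitution gives \eqref{eq:gauss}.

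\paragraph{Summation.}
By \eqref{eq:form}, $\sqrt M$ is a seminorm of $W$. The squared seminorm of $W''$ is at most $C\sum_{\ell,a}|W''|$, so we may discard it. On typical pairs, \eqref{eq:gauss} gives
\[
W'(\ell,a)/\omega(\ell)=[\tilde\kappa(a-i)+o(1)]\,\bar\varphi(a),
\]
where $\bar\varphi$ is the Gaussian density with mean $\ell n_1/(n_1+n_2)$ and variance $\sigma^2=\Sigma^2n_1n_2/(n_1+n_2)$.

By \eqref{eq:decay}, the matrices $\Gamma_\ell$ are uniformly bounded in operator norm. Each $\ell$ therefore contributes $O(\omega(\ell)/\sigma)$ to $M$. At a cost $o(1/\sigma)$, we may drop the $o(1)$ term and restrict to $|\ell-vL|\le n^{0.05}\sqrt L$. For such $\ell$, every $a$ within $\frac12n^{0.6}\gg\sigma$ of the mean of $\bar\varphi$ is typical. At fixed $d$, the sum over typical pairs then obeys
\[
\sum_a\tilde\kappa(a-i)\tilde\kappa(a+d-i)\bar\varphi(a)\bar\varphi(a+d)\Gamma_\ell(a,a+d)
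=\frac1{2\sqrt\pi\,\sigma}\Big[\gamma(d)\sum_{z^p=1}|\kappa(z)|^2z^d+o(1)\Big].
\]
The left side is bounded by $C\rho^{|d|}/\sigma$, so we may sum over $d$ by dominated convergence. The result is \eqref{eq:bulk} with the amplitude \eqref{eq:amplitude}.

\end{document}
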